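\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\Nbb{\mathbb{N}}
\newcommand\Rbb{\mathbb{R}}
\newcommand\Ebb{\mathbb{E}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Ebf{\mathbf{E}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\id{\operatorname{id}}

\title[Spatial models and smoothness]{Spatial models for Boolean actions of groups of smooth maps and their failure at every finite smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We will prove that every measure preserving Boolean action of a closed subgroup of $\Diff^\infty(M)$, for any manifold $M$, has a spatial model. This confirms a conjecture of Moore and Solecki on the groups $C^\infty(M,S)$ and contains the point realization theorems of Mackey, Glasner--Weiss, and Kwiatkowska--Solecki. The smoothness assumption is sharp: for finite $r$, the groups $C^r(M,S)$ and $\Diff^r(M)$ have whirly actions. We will also determine, for all compact metric spaces $M$ and all locally compact Polish groups $S$, whether every Boolean action of $C(M,S)$ has a spatial model. When $M$ is countably infinite, this is so exactly if the identity component of $S$ has property (T).
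\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Polish group and let $\mu$ be a probability measure on a standard Borel space. A \emph{Boolean action} of $G$ is a continuous homomorphism from $G$ into the group of measure preserving automorphisms of the measure algebra of $\mu$. A \emph{spatial model} for it is a measure preserving Borel action of $G$, on the points of a standard probability space, which induces the given action on the measure algebra. We say that $G$ has the \emph{Mackey property} if all of its Boolean actions have spatial models.

Mackey \cite{Mac} established this property for locally compact groups. Glasner and Weiss \cite{GW} did so for closed subgroups of the permutation group $S_\infty$, and Kwiatkowska and Solecki \cite{KS} for the isometry groups of locally compact separable metric spaces, a class containing the other two. The basic obstruction is due to Glasner, Tsirelson, and Weiss \cite{GTW}. They call a Boolean action \emph{whirly} if, for all sets $A,B$ of positive measure, there are $g$ arbitrarily close to $1$ with $\mu((g\cdot A)\cap B)>0$. A whirly action on a nontrivial algebra has no spatial model. Ergodic actions of L\'evy groups are whirly, and further examples appear in \cite{GW,Pes,HS}.

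Moore and Solecki \cite{MS} constructed a whirly action of $C(M,U(1))$ for each uncountable compact metric space $M$. They also report an observation of Kwiatkowska and Solecki that $C(M,U(1))$ has the Mackey property when $M$ is countable. Their paper ends with the tentative conjecture that $C^\infty(M,S)$ has the Mackey property for every manifold $M$ and compact Lie group $S$. More recently, Avraham-Re'em and Roy \cite{AR} constructed free spatial actions of the groups $\Diff^r(M)$. They note that the Mackey property is unknown for these groups, and that the class treated in \cite{KS} is the largest for which they know it to hold.

Our main result proves the conjecture in a much more general form.

\begin{thm}\label{T:smooth}
If $M$ is a manifold, then every closed subgroup of $\Diff^\infty(M)$ has the Mackey property. In particular, $C^\infty(M,S)$ has the Mackey property for every Lie group $S$.
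\end{thm}

\noindent
Neither $M$ nor $S$ needs to be compact or connected, and no Lie structure is required of the subgroup. The theorem applies, for instance, to groups of volume preserving, symplectic, or biholomorphic transformations. In the last section we will explain why it contains the three positive results quoted above.

In the opposite direction, the theorem of Moore and Solecki persists at every finite degree of smoothness and for every target which is not totally disconnected.

\begin{thm}\label{T:finite}
Let $M$ be a compact manifold and $S$ a Lie group, both of positive dimension. Each of the groups $C^r(M,S)$, $0\le r<\infty$, and $\Diff^r(M)$, $1\le r<\infty$, has a whirly action on a separable atomless probability algebra. Thus $C^r(M,S)$ and $\Diff^r(M)$ have the Mackey property if and only if $r=\infty$.
\end{thm}

\begin{thm}\label{T:cont}
Let $M$ be a compact metric space and let $S$ be a locally compact Polish group whose identity component $S^0$ is nontrivial.
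\begin{enumerate}
\item If $M$ is uncountable, then $C(M,S)$ has a whirly action on a separable atomless probability algebra.
\item If $M$ is countably infinite, then $C(M,S)$ has the Mackey property if and only if $S^0$ has Kazhdan's property {\rm (T)}.
\end{enumerate}
\end{thm}

\noindent
In the omitted cases the Mackey property is known: $C(M,S)$ is locally compact if $M$ is finite, and is a closed subgroup of $S_\infty$ if $S^0$ is trivial. The classification is therefore complete. For compact $S$, the case raised in \cite{MS}, it says that $C(M,S)$ has the Mackey property if and only if $M$ is countable or $S$ is totally disconnected.

Theorem \ref{T:smooth} requires a substitute for averaging against Haar measure. For some particular groups there are quasi-invariant measures on larger groups of less regular maps \cite{Dr,Shav}, but their construction relies on the structure of the group at hand. We will use only bounds on packing numbers, which pass to subgroups. At a single scale these bounds yield a finite set which is almost invariant in the sense of matchings. This step adapts the classical use of Hall's marriage theorem to construct invariant means on compact groups, going back to Maak \cite{Maak}; F{\o}lner sets defined by matchings were studied by Schneider and Thom \cite{ST}. The error made at one scale is then corrected at the next, with the scales chosen as in a Nash--Moser iteration. The whirly actions, on the other hand, are Gaussian, and their analysis extends that of \cite{MS}.

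We finish with some conventions. Manifolds and Lie groups are smooth, Hausdorff, second countable, and locally of finite dimension. Manifolds may have a boundary, and in Theorem \ref{T:smooth} their components may have different dimensions. Spaces of $C^r$ maps carry the compact-open $C^r$ topology; in $\Diff^r(M)$ we require convergence of the maps and of their inverses. A \emph{neighborhood} in a group is always a neighborhood of $1$. A Boolean action induces isometries $f\mapsto g\cdot f$ of the spaces $L^p(\mu)$, and $f\in L^\infty(\mu)$ is \emph{$G$-continuous} if $\|g\cdot f-f\|_\infty\to0$ as $g\to1$. Our references for Gaussian measures and for property (T) are \cite{Bog} and \cite{BHV}.

\section{The averaging construction}

We will rely on the following criterion.

\begin{thm}[{\cite[Theorem 2.2]{GTW}}]\label{T:GTW}
A Boolean action of a Polish group $G$ has a spatial model if and only if the $G$-continuous functions are dense in $L^2(\mu)$.
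\end{thm}

\noindent
The condition in \cite{GTW} is that a sequence of $G$-continuous functions generates the $\sigma$-algebra. This is equivalent, since these functions form a unital $*$-algebra.

Let $U$ be a symmetric neighborhood in $G$. A set is \emph{$U$-separated} if $x^{-1}y\notin U$ for any two distinct elements $x,y$ of it. Write $P(A,U)$ for the supremum of the cardinalities of the $U$-separated subsets of $A\subseteq G$. Call $G$ \emph{thin} if for every neighborhood $V$ there are symmetric neighborhoods $U_n$ and positive integers $L_n\to\infty$ such that:
\begin{enumerate}
\item[(a)] $u_1\cdots u_q\in V$ whenever $u_i\in U_{n_i}$ and each $n$ occurs at most $L_n$ times among $n_1,\dots,n_q$;
\item[(b)] $\displaystyle\sum_n \frac{\log P(U_n^{L_n},U_{n+1})}{L_n}<\infty$.
\end{enumerate}
Here $U^L$ is the set of products of $L$ elements of $U$.

\begin{thm}\label{T:thin}
Every thin Polish group has the Mackey property.
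\end{thm}

The proof uses two lemmas.

\begin{lem}\label{L:match}
Let $U$ and $U'$ be symmetric neighborhoods, suppose that $P(U^L,U')$ is finite, and set $\eta=P(U^L,U')^{1/L}-1$. There is a nonempty finite $A\subseteq U^L$ such that for every $g\in U$, some permutation $\sigma$ of $A$ satisfies $gx\in\sigma(x)U'$ for all but at most $\eta|A|$ elements $x$ of $A$.
\end{lem}

\begin{proof}
Put $p_i=P(U^i,U')$, so that $p_0=1$ and $p_L=(1+\eta)^L$. Choose $i<L$ with $p_{i+1}\le(1+\eta)p_i$ and let $A\subseteq U^i$ be $U'$-separated of cardinality $p_i$. Given $g\in U$, form a bipartite graph on two copies of $A$ by joining $x$ to $y$ if $gx\in yU'$. Let $B\subseteq A$ and let $B'$ be the set of its neighbors. The sets $gB$ and $A\setminus B'$ are disjoint and their union is a $U'$-separated subset of $U^{i+1}$. Hence
\[
|B|+|A|-|B'|\le(1+\eta)|A|,
\]
that is, $|B'|\ge|B|-\eta|A|$. By the defect form of Hall's theorem, some matching omits at most $\eta|A|$ elements on each side. Extend it to a permutation.
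\end{proof}

The next lemma is a variant of the Alaoglu--Birkhoff argument for the mean ergodic theorem.

\begin{lem}\label{L:hilbert}
Let $G$ act on a Hilbert space by linear isometries and let $O_j\subseteq G$ satisfy $1\in O_j$ and $O_{j+1}^2\subseteq O_j$ for all $j$. For every vector $f$, the closed convex hull of $O_0\cdot f$ contains a vector $f'$ such that
\[
\lim_{j\to\infty}\ \sup_{u\in O_j}\|u\cdot f'-f'\|=0.
\]
\end{lem}

\begin{proof}
Let $f_j$ be the element of least norm in the closed convex hull $C_j$ of $O_j\cdot f$. Then $\|h-f_j\|^2\le\|h\|^2-\|f_j\|^2$ for all $h\in C_j$. The sets $C_j$ decrease, so the norms $\|f_j\|\le\|f\|$ increase, and therefore $f_j$ converges to some $f'\in C_0$. If $u\in O_{j+1}$, then $u\cdot f_{j+1}\in C_j$ and hence
\[
\|u\cdot f_{j+1}-f_j\|^2\le\|f_{j+1}\|^2-\|f_j\|^2.
\]
The right side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:thin}]
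Fix a Boolean action of a thin group $G$, a measurable function $f$ with $0\le f\le1$, and $\epsilon>0$. By Theorem \ref{T:GTW}, it suffices to find a $G$-continuous $F$ with $\|F-f\|_2\le2\epsilon$. Choose a neighborhood $V$ such that $\|g\cdot f-f\|_2\le\epsilon$ for $g\in V$, and let $U_n$ and $L_n$ satisfy (a) and (b).

Let $O_j$ consist of the products as in (a), including the empty one, in which each $n$ occurs at most $2^{-j}L_n$ times. Then $O_0\subseteq V$, $O_{j+1}^2\subseteq O_j$, and $U_n\subseteq O_j$ as soon as $L_n\ge2^j$. Lemma \ref{L:hilbert} provides $f'$ with $0\le f'\le1$, $\|f'-f\|_2\le\epsilon$, and
\[
\omega_n:=\sup_{u\in U_n}\|u\cdot f'-f'\|_2\longrightarrow0.
\]
Apply Lemma \ref{L:match} to $U_n$, $U_{n+1}$, and $L_n$ to obtain $A_n$ and $\eta_n$. By (b), $\sum\eta_n<\infty$. Define $F_n$ to be the average of $x_0\cdots x_n\cdot f'$ over all tuples in $A_0\times\dots\times A_n$. The products $x_0\cdots x_n$ lie in $V$ by (a), so $\|F_n-f\|_2\le2\epsilon$. Let $F$ be a weak cluster point of $(F_n)$ in $L^2(\mu)$. Then $0\le F\le1$ and $\|F-f\|_2\le2\epsilon$.

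To see that $F$ is $G$-continuous, fix $j$. Since $A_0\cdots A_{j-1}$ is finite, the set $W$ of those $g$ such that $w^{-1}gw\in U_j$ for every $w\in A_0\cdots A_{j-1}$ is a neighborhood. Let $g\in W$ and $n\ge j$. For a tuple $(x_0,\dots,x_n)$, define recursively
\[
r_0=g,\qquad y_i=\sigma_i(x_i),\qquad r_{i+1}=y_i^{-1}r_ix_i.
\]
Here $\sigma_i$ is a permutation of $A_i$, chosen once and for all for $r_i$ by Lemma \ref{L:match}, if $i\ge j$ and $r_i\in U_i$; otherwise $\sigma_i$ is the identity. We have
\[
g\,x_0\cdots x_n=y_0\cdots y_n\,r_{n+1}.
\]
Because $r_i$ depends only on $x_0,\dots,x_{i-1}$, the map $(x_i)\mapsto(y_i)$ permutes $A_0\times\dots\times A_n$. Consequently $g\cdot F_n-F_n$ is the average, over all tuples, of
\[
y_0\cdots y_n\cdot(r_{n+1}\cdot f'-f').
\]

Now $r_j\in U_j$ for every tuple. If $i\ge j$ and $x_0,\dots,x_{i-1}$ are such that $r_i\in U_i$, then $r_{i+1}\in U_{i+1}$ for all but a proportion $\eta_i$ of the choices of $x_i$. So the proportion of tuples with $r_{n+1}\notin U_{n+1}$ is at most $\delta_j=\sum_{i\ge j}\eta_i$. These tuples contribute to the average a function of $L^\infty$-norm at most $\delta_j$, while the others contribute a function of $L^2$-norm at most $\omega_{n+1}$. Closed balls of $L^\infty(\mu)$ are weakly closed in $L^2(\mu)$, and so $\|g\cdot F-F\|_\infty\le\delta_j$ for all $g\in W$. Since $\delta_j\to0$, the proof is complete.
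\end{proof}

\section{Proof of the main theorem}

Let $G$ be a closed subgroup of $\Diff^\infty(M)$. We will show that $G$ is thin.

Consider finitely many charts of $M$, each of which is onto a Euclidean space or a closed coordinate half-space of dimension at most $d$. In each chart let $Q_t$ be the set of points whose coordinates have absolute value at most $t$; this is a compact convex set. We use the maximum norm on vectors. For an integer $m\ge1$ and reals $\lambda\ge1$, $t>0$, define
\[
\|g\|_{m,\lambda,t}=\max\ \lambda^{1-|\alpha|}\,\big|\partial^\alpha(h-\id)(z)\big|,
\]
where the maximum is over the charts, $h\in\{g,g^{-1}\}$, $|\alpha|\le m$, and $z\in Q_t$, and where $h$ is written in the chart. The value is $\infty$ if $g$ or $g^{-1}$ fails to map some $Q_t$ into the domain of its chart. This quantity is nondecreasing in $t$, and its sublevel sets at positive levels are symmetric neighborhoods. Given a neighborhood $V$, we can choose the charts, an integer $k\ge1$, and $\delta>0$ so that
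\begin{equation}\label{E:V}
\{g\in G:\|g\|_{k,1,2}<\delta\}\subseteq V.
\end{equation}
Fix these choices from now on.

\begin{lem}\label{L:comp}
For each $m\ge1$ there is a $C_m\ge2$ such that if $\lambda,t\ge1$ and $\sum_{j=1}^q\|g_j\|_{m,\lambda,t}\le s\le1/C_m$, then
\[
\|g_q\cdots g_1\|_{m,\lambda,t-s}\le C_ms.
\]
\end{lem}

\begin{proof}
The hypothesis also holds for the inverses, so it is enough to estimate the product itself, in one chart. Since $g_j$ moves points of $Q_t$ by at most $\|g_j\|_{m,\lambda,t}$, each $h_j=g_j\cdots g_1$ maps $Q_{t-s}$ into $Q_t$. Conjugate all the maps by the dilation $z\mapsto\lambda z$. This turns the weighted norms into ordinary $C^m$ norms on the dilated domains. Write $g_j=\id+u_j$ and $h_j=\id+v_j$, so that $v_0=0$ and
\[
v_j=v_{j-1}+u_j\circ h_{j-1}.
\]
If $\|v_{j-1}\|_{C^m}\le1$, then the chain rule gives $\|u_j\circ h_{j-1}\|_{C^m}\le C_m\|u_j\|_{C^m}$, for a constant $C_m\ge 2$ depending only on $m$ and $d$. By induction, $\|v_j\|_{C^m}\le C_m\sum_{i\le j}\|u_i\|_{C^m}\le C_ms\le1$.
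\end{proof}

Set $p=2d+1+k$ and $m=2p+2$. Let $\lambda_0\ge4$ be a large integer, let $t_0=4$, and define
\[
\lambda_{n+1}=\lambda_n^2,\qquad t_{n+1}=t_n-\frac2{\lambda_n},\qquad L_n=\lambda_n^{2d+1},
\]
\[
U_n=\{g\in G:\|g\|_{m,\lambda_n,t_n}\le\lambda_n^{-p}\}.
\]
Notice that $\sum1/\lambda_n\le2/\lambda_0$ and hence $3\le t_n\le4$. Below, $C$ denotes various constants which depend on the charts and on $k$, but not on $n$ or $\lambda_0$.

\begin{lem}\label{L:pack}
If $\lambda_0$ is sufficiently large, then for all $n$
\[
\log P(U_n^{L_n},U_{n+1})\le C\lambda_n^{2d}\log\lambda_n.
\]
\end{lem}

\begin{proof}
Write $\lambda$, $L$, $t$, $t'$ for $\lambda_n$, $L_n$, $t_n$, $t_{n+1}$. As $L\lambda^{-p}\le1/\lambda$, Lemma \ref{L:comp} yields
\begin{equation}\label{E:words}
\|x\|_{m,\lambda,t-1/\lambda}\le\frac C\lambda\quad(x\in U_n^L),\qquad
\|w\|_{m,\lambda,t'}\le\frac C\lambda\quad(w\in U_n^{2L}).
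\end{equation}
In particular, if $x\in U_n^L$, then $x$ maps $Q_{t'}$ into $Q_{t-1/\lambda}$, and on the latter set the derivatives of $x$ and $x^{-1}$ of orders $0$ through $m$ are bounded by $C\lambda^m$.

In each chart, choose a set $Z\subseteq Q_{t'}$ of at most $C\lambda^{2d}$ points such that every point of $Q_{t'}$ is within $\lambda^{-2}$ of $Z$. Let $N=m^2+m+2$ and divide $\Rbb$ into intervals of length $\lambda^{-N}$. Classify the elements $x$ of $U_n^L$ according to which intervals contain the coordinates of $\partial^\alpha x(z)$, for all charts, all $z\in Z$, and all $|\alpha|<m$. There are at most $\exp(C\lambda^{2d}\log\lambda)$ classes. It therefore suffices to show that $w=x^{-1}y$ is in $U_{n+1}$ whenever $x$ and $y$ are in the same class. We will estimate $v=w-\id$ in one chart; the estimate for $w^{-1}$ follows by exchanging $x$ and $y$.

Let $z\in Z$ and $|\alpha|<m$. By the chain rule, $\partial^\alpha w(z)$ is a universal polynomial of degree at most $m$ in the quantities
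\[
(\partial^\beta x^{-1})(y(z)),\quad\partial^\beta y(z)\qquad(|\beta|<m).
\]
Replacing $y$ by $x$ in this expression gives $\partial^\alpha\id(z)$. The quantities are bounded by $C\lambda^m$, and by the mean value theorem the replacement changes each of them by at most $C\lambda^{m-N}$. Hence
\[
|\partial^\alpha v(z)|\le C\lambda^{m(m-1)}\lambda^{m-N}=C\lambda^{-m-2}\qquad(z\in Z,\ |\alpha|<m).
\]
By \eqref{E:words}, the derivatives of $v$ of order $m$ are bounded by $C\lambda^{m-2}$ throughout $Q_{t'}$. Taylor's formula at a nearest point of $Z$ now shows that, for $|\alpha|=j\le m$,
\[
|\partial^\alpha v|\le C\lambda^{-m-2}+C\lambda^{m-2}\lambda^{-2(m-j)}\quad\text{on }Q_{t'}.
\]
Multiplying by $(\lambda^2)^{1-j}$, we obtain
\[
\|w\|_{m,\lambda^2,t'}\le C\lambda^{-m}=C\lambda^{-2}\lambda_{n+1}^{-p}.
\]
Thus $w\in U_{n+1}$ provided that $\lambda_0^2\ge C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:smooth}]
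Condition (b) follows from Lemma \ref{L:pack}, because $\sum(\log\lambda_n)/\lambda_n<\infty$. For (a), observe that each $u\in U_n$ satisfies
\[
\|u\|_{k,1,3}\le\lambda_n^{k-1-p}=\frac1{L_n\lambda_n}.
\]
So for a product as in (a), these norms of the factors add up to at most $2/\lambda_0$. If $\lambda_0$ is large, Lemma \ref{L:comp} gives $\|u_1\cdots u_q\|_{k,1,2}\le2C_k/\lambda_0<\delta$, and the product is in $V$ by \eqref{E:V}. Hence $G$ is thin and Theorem \ref{T:thin} applies.

Finally, $C^\infty(M,S)$ acts on $M\times S$ by $g(x,s)=(x,g(x)s)$. This identifies it, as a topological group, with the closed subgroup of $\Diff^\infty(M\times S)$ consisting of the maps which preserve the first coordinate and commute with the right translations of $S$.
\end{proof}

\section{Whirly actions}

Let $H$ be a separable infinite dimensional real Hilbert space and let $X$ be an \emph{isonormal process} on $H$, that is, a linear isometry from $H$ into a space of centered Gaussian random variables. After fixing an orthonormal basis, we identify $H$ with $\ell^2$ and regard $X$ as a random point of $\Rbb^\Nbb$ with the standard Gaussian law $\gamma$. A continuous orthogonal representation $\pi$ of $G$ on $H$ induces the \emph{Gaussian action} of $G$ on the measure algebra of $\gamma$, determined by $g\cdot X(\xi)=X(\pi(g)\xi)$.

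For a contraction $T$ of $H$, put
\[
I(T)=\{\xi:\|T\xi\|=\|\xi\|\},\qquad D_T=(1-T^*T)^{1/2},
\]
so that $I(T)=\ker D_T$. If $X'$ is an independent copy of $X$, then $X_T(\xi)=X(T\xi)+X'(D_T\xi)$ is again isonormal. For $\phi,\psi\in L^2(\gamma)$, the quantity $\Ebb[\phi(X_T)\psi(X)]$ depends continuously on $T$ in the weak operator topology. Indeed, it is bounded by $\|\phi\|_2\|\psi\|_2$, and on the exponentials $e^{X(\xi)}$ and $e^{X(\zeta)}$, which span a dense subspace, it equals
\[
\exp\big(\tfrac12\|\xi\|^2+\tfrac12\|\zeta\|^2+\langle T\xi,\zeta\rangle\big).
\]
When $T=\pi(g)$, it equals $\int(g\cdot\phi)\psi\,d\gamma$.

For scalar $T$, the following lemma is a reformulation of \cite[Theorem 1.2]{MS}, and we use the same zero-one argument. For $\|T\|<1$ it is the classical fact that second quantization improves positivity; see \cite[Chapter I]{Sim}.

\begin{lem}\label{L:pos}
If $I(T)=\{0\}$ and $\gamma(A),\gamma(B)>0$, then $\Pbb(X_T\in A,\ X\in B)>0$.
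\end{lem}

\begin{proof}
Suppose that this probability is $0$. By the Cameron--Martin theorem, translating $X'$ by $h\in H$ preserves null sets. Such a translation fixes $X$ and translates $X_T$ by $D_Th$. Thus the event $\{X_T\in A',\ X\in B\}$ is null, where $A'$ is the union of the sets $A+D_Th$ as $h$ ranges over a countable dense subgroup of $H$. Since $D_T$ is self-adjoint and injective, $A'$ is invariant under a dense subgroup of $H$. Translation by $H$ is continuous in measure, so $\gamma(A')=1$ by the zero-one law \cite[Section 2.5]{Bog}. It follows that $\gamma(B)=0$, a contradiction.
\end{proof}

\begin{lem}\label{L:whirl}
Let $H_j$ $(j\in\Nbb)$ be subspaces of $H$ with $\bigcap H_j=\{0\}$. Suppose that for every $j$ and every neighborhood $V$, the weak closure of $\pi(V)$ contains an operator $T$ with $I(T)\subseteq H_j$. Then the Gaussian action is whirly.
\end{lem}

\begin{proof}
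Given $V$, choose symmetric neighborhoods $V_j$ such that $V_n^2\cdots V_0^2\subseteq V$ for all $n$, and choose $T_j$ in the weak closure of $\pi(V_j)$ with $I(T_j)\subseteq H_j$. Let $P_j=T_j^*T_j$. Multiplication is separately weakly continuous, so the products $P_n\cdots P_0$ lie in the weak closure of $\pi(V)$. Let $T$ be a weak cluster point of them. Then $\|T\xi\|\le\|P_n\cdots P_0\xi\|$ for every $n$. A positive contraction fixes each vector whose norm it preserves. So if $\xi\in I(T)$, then inductively $P_j\xi=\xi$ for all $j$, whence $\xi\in\bigcap I(T_j)=\{0\}$. Now let $A$ and $B$ have positive measure. By Lemma \ref{L:pos} and the weak continuity noted above, $\gamma((g\cdot A)\cap B)>0$ for some $g\in V$.
\end{proof}

\begin{remark}\label{R:avg}
Suppose that $T$ is the average of a continuous one-parameter orthogonal group $(R_s)$ against a probability measure whose support is a nondegenerate interval. By strict convexity of the norm, $I(T)$ is then the space of vectors fixed by $(R_s)$.
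\end{remark}

\begin{proof}[Proof of Theorem \ref{T:cont}(1)]
Let $K$ be the orthogonal complement of the $S^0$-fixed vectors in the real regular representation of $S$, and let $\rho$ be the representation of $S$ on $K$. Since $S^0$ is nontrivial, $K\ne\{0\}$. By the approximation of connected locally compact groups by Lie groups \cite{MZ}, there are one-parameter subgroups $a_j$ $(j\in\Nbb)$ which together generate a dense subgroup of $S^0$. Fix an atomless Borel probability measure $\nu$ on $M$ and represent $C(M,S)$ on $H=L^2(\nu;K)$ by
\[
(\pi(g)\xi)(x)=\rho(g(x))\xi(x).
\]
Let $H_j$ be the space of vectors fixed by the constant functions $a_j(s)$, $s\in\Rbb$. Then $\bigcap H_j=\{0\}$.

Choose Borel functions $\theta_k:M\to[0,1]$ which are independent and uniformly distributed with respect to $\nu$, and continuous $\phi_k:M\to[0,1]$ with $\nu(\phi_k\ne\theta_k)\to0$. For every continuous function $u$ on $[0,1]$, the sequence $u\circ\phi_k$ converges weakly in $L^2(\nu)$ to the constant $\int_0^1u$. Given $j$ and $V$, all the functions $g_k(x)=a_j(\tau\phi_k(x))$ are in $V$ if $\tau>0$ is small. Testing on elementary tensors, we see that $\pi(g_k)$ converges weakly to $T=\int_0^1\pi(a_j(\tau\theta))\,d\theta$. By Remark \ref{R:avg}, $I(T)=H_j$, and Lemma \ref{L:whirl} applies.
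\end{proof}

For $r\ge1$, we will place the oscillation in the derivative of order $r$.

\begin{proof}[Proof of Theorem \ref{T:finite}]
The case $r=0$ has just been proved and the case $r=\infty$ is Theorem \ref{T:smooth}, so let $1\le r<\infty$. The group $G$ in question acts by $C^r$ diffeomorphisms on a manifold $N$ without boundary, namely the interior of $M$ if $G=\Diff^r(M)$ and the interior of $M\times S$ if $G=C^r(M,S)$. Fix a smooth volume density on $N$ and write $\operatorname{Jac}g>0$ for the Jacobian relative to it.

Choose smooth functions $\chi_j$ on $M$, each compactly supported in an interior chart, such that the sets $\{\chi_j\ne0\}$ cover the interior of $M$. Fix $j$ and a symmetric neighborhood $V$. Write $\chi=\chi_j$ and let $\phi$ be the first coordinate of the corresponding chart; we also regard these as functions on $N$. For $k\ge1$, put
\[
f_k=\tau k^{-r}\chi\sin(k\phi-r\pi/2).
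\]
The $C^r$ norm of $f_k$ is $O(\tau)$, uniformly in $k$. If $G=\Diff^r(M)$, let $Y$ be the first coordinate vector field and let $g_k$ add $f_k$ to the first coordinate. If $G=C^r(M,S)$, let $Y$ be a nonzero right invariant vector field on $S$ and let $g_k=\exp(f_kY)$. In both cases $g_k$ moves a point $y\in N$ for time $f_k(y)$ along $Y$. Fix $\tau>0$ so small that every $g_k$ is in $V$. In local coordinates on $N$, the derivatives of $g_k-\id$ of order less than $r$ are $O(1/k)$, and
\begin{equation}\label{E:top}
D^r(g_k-\id)=\tau\chi\sin(k\phi)\,(d\phi)^{\otimes r}\otimes Y+O(1/k),
\end{equation}
locally uniformly.

First suppose that $G=\Diff^1(M)$. Represent $G$ on $H=L^2(N)$ by $\pi(g^{-1})\xi=(\operatorname{Jac}g)^{1/2}\,\xi\circ g$. We have $\operatorname{Jac}g_k=1+\tau\chi\sin(k\phi)+O(1/k)$. By the Riemann--Lebesgue lemma, $\pi(g_k^{-1})$ converges weakly to multiplication by
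\[
\frac1{2\pi}\int_0^{2\pi}(1+\tau\chi\sin\theta)^{1/2}\,d\theta,
\]
which is less than $1$ wherever $\chi\ne0$. Lemma \ref{L:whirl} applies, with $H_j$ the space of functions vanishing almost everywhere on $\{\chi_j\ne0\}$.

In the remaining cases either $r\ge2$ or $d\phi(Y)=0$, and so $\operatorname{Jac}g_k\to1$ locally uniformly. Let $J$ be the manifold of $r$-jets at $0$ of curves in $N$. In local coordinates a point of $J$ is a tuple $c=(c_0,\dots,c_r)$ listing the derivatives of a curve. A $C^r$ diffeomorphism $g$ acts on $J$ by $(gc)_0=g(c_0)$ and, for $i\ge1$,
\[
(gc)_i=Dg(c_0)c_i+(\text{a continuous function of }c_0,\dots,c_{i-1}).
\]
The only term involving $D^rg$ is $D^rg(c_0)(c_1,\dots,c_1)$, which occurs in $(gc)_r$. If the volume on $N$ is locally $v(y)\,dy$, equip $J$ with the measure $v(c_0)^{r+1}dc_0\cdots dc_r$. By Fubini's theorem this does not depend on the coordinates, and $g$ multiplies it by $(\operatorname{Jac}g(c_0))^{r+1}$. We obtain an orthogonal representation on $H=L^2(J)$,
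\[
(\pi(g^{-1})\xi)(c)=(\operatorname{Jac}g(c_0))^{(r+1)/2}\,\xi(gc),
\]
whose continuity can be checked on continuous functions of compact support.

Let $R_s:J\to J$ be the map which adds
\[
s\,\chi(c_0)\,\big(d\phi(c_0)c_1\big)^r\,Y(c_0)
\]
to $c_r$. This is independent of the coordinates. It does not change $d\phi(c_0)c_1$, because $r\ge2$ or $d\phi(Y)=0$. Hence $(R_s)$ is a measure preserving flow of shears. By \eqref{E:top},
\[
g_kc=R_{\tau\sin(k\phi(c_0))}\,c+O(1/k)
\]
locally uniformly. Testing on continuous functions of compact support and using the Riemann--Lebesgue lemma in the coordinate $\phi(c_0)$, we find that $\pi(g_k^{-1})$ converges weakly to the operator
\[
T\xi=\frac1{2\pi}\int_0^{2\pi}\xi\circ R_{\tau\sin\theta}\,d\theta.
\]
By Remark \ref{R:avg}, each $\xi\in I(T)$ is invariant under the flow. On the set where $\chi(c_0)\ne0$, almost every orbit is a line on which the flow acts by nontrivial translations. Being square integrable, $\xi$ must vanish almost everywhere on this set. Lemma \ref{L:whirl} applies once more, with $H_j$ the space of functions vanishing almost everywhere on $\{c:\chi_j(c_0)\ne0\}$.
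\end{proof}

\section{Countable spaces and property (T)}

In this section we prove Theorem \ref{T:cont}(2). Let $M$ be a countably infinite compact metric space and let $G=C(M,S)$. By van Dantzig's theorem, $S$ has an open subgroup $S_1$ with $S_1/S^0$ compact. Each open subgroup of $S_1$ has finite index in $S_1$ and is compactly generated. It contains $S^0$ as a cocompact normal subgroup, and so it has property (T) if and only if $S^0$ does \cite[Theorem 1.7.1]{BHV}.

Throughout, $B$ will be a symmetric, relatively compact, open neighborhood in $S_1$, and $S_B$ will be the subgroup it generates. The symbol $\int ds$ denotes integration over $B$ against the left Haar measure which gives $B$ measure $1$.

\begin{lem}\label{L:fixed}
For every compact $Q\subseteq S_B$ there is a $C$ such that, for every continuous affine isometric action of $S_B$ on a Hilbert space and all points $x,y$,
\[
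\max_{t\in Q}\|ty-y\|\le C\int\|sx-y\|\,ds.
\]
\end{lem}

\begin{proof}
Since $Q$ is contained in a power of a compact subset of $B$, we may assume that $Q\subseteq B$. Integrate the inequality $\|ty-y\|\le\|y-sx\|+\|tsx-y\|$ over $s\in B\cap t^{-1}B$. The right side contributes at most $2\int\|sx-y\|\,ds$. The measure of $B\cap t^{-1}B$ is positive and continuous in $t\in Q$, and so is bounded below.
\end{proof}

\begin{lem}\label{L:T}
If $S^0$ has property {\rm (T)}, then $G$ has the Mackey property.
\end{lem}

\begin{proof}
Fix a Boolean action, $f\in L^\infty(\mu)$, and $\epsilon>0$. Choose $B$ so that $\|g\cdot f-f\|_2\le\epsilon$ for $g\in C(M,B)$, and let $G'$ be the open subgroup $C(M,S_B)$.

There is a $c<1$ such that $\|\int\rho(s)\,ds\|\le c$ for every unitary representation $\rho$ of $S_B$ without nonzero fixed vectors. Indeed, let $(Q,\kappa)$ be a Kazhdan pair for $S_B$, let $x$ be a unit vector, and put $y=\int\rho(s)x\,ds$. Lemma \ref{L:fixed} gives
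\[
\kappa\|y\|\le C\Big(\int\|\rho(s)x-y\|^2ds\Big)^{1/2}=C(1-\|y\|^2)^{1/2}.
\]

For clopen $U\subseteq M$, let $G_U$ be the normal subgroup of $G'$ consisting of the functions equal to $1$ off $U$. Let $P_U$ be the projection onto the $G_U$-fixed vectors in the complex space $L^2(\mu)$. These countably many projections commute with $G'$ and with each other, and satisfy $P_\emptyset=1$ and $P_{U\cup U'}=P_UP_{U'}$. Their joint spectral measure is therefore concentrated on the indicator functions of ideals of clopen sets, and such ideals correspond to closed subsets $Z$ of $M$. We obtain a projection valued measure $E$ on the space of closed subsets, commuting with $G'$, such that $P_U=E(Z\cap U=\emptyset)$. Observe that
\begin{equation}\label{E:supp}
\text{if $g\in G'$ is $1$ on a closed set $F$, then $g$ fixes the range of $E(Z\subseteq F)$.}
\end{equation}
The reason is that $M$ is zero-dimensional, so $g$ is a limit of elements of groups $G_U$ with $U\cap F=\emptyset$.

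Let $s_U\in G_U$ be the function with constant value $s$ on $U$, and let $A_U$ be the operator $\int s_U\,ds$. For $x\in U$, the group $G_U$ acts on the range of $E(Z\cap U=\{x\})$ through evaluation at $x$, by \eqref{E:supp}. A vector in this range which is fixed by every $s_U$ is thus in the range of $P_U$, and hence is $0$. It follows that $A_U$ has norm at most $c$ on the range of $E(|Z\cap U|=1)$.

For a partition $\Pcal$ of $M$ into clopen sets, let $A_\Pcal=\prod_{U\in\Pcal}A_U$. This is an average of elements of $C(M,B)$, so $\|A_\Pcal f-f\|_2\le\epsilon$. Its norm is at most $c^n$ on the spectral subspace where at least $n$ cells of $\Pcal$ meet $Z$ in exactly one point. An infinite closed subset of $M$ has infinitely many isolated points. Consequently, as the mesh of $\Pcal$ tends to $0$, $A_\Pcal$ tends strongly to $0$ on the range of $E(Z\text{ is infinite})$. Hence $\|E(Z\text{ is infinite})f\|_2\le\epsilon$. As $M$ is countable, there is a finite $F\subseteq M$ with $\|E(Z\not\subseteq F)f\|_2\le2\epsilon$.

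By \eqref{E:supp}, $f$ is within $2\epsilon$ of a function invariant under the kernel of the restriction map $G'\to S_B^F$. This map has a continuous section, so $G'$ acts on the algebra of sets invariant under the kernel through a Boolean action of the locally compact group $S_B^F$. By Mackey's theorem and Theorem \ref{T:GTW}, $f$ is within $3\epsilon$ of a $G'$-continuous function. Such a function is $G$-continuous because $G'$ is open. Now apply Theorem \ref{T:GTW} again.
\end{proof}

\begin{lem}\label{L:notT}
If $S^0$ does not have property {\rm (T)}, then $G$ does not have the Mackey property.
\end{lem}

\begin{proof}
By a theorem of Shalom \cite{Sha} (see \cite[Section 3.2]{BHV}), a compactly generated, second countable, locally compact group without property (T) has a representation with nonzero reduced first cohomology. That is, $S_1$ has a continuous affine isometric action $sx=\rho(s)x+b(s)$ on a separable real Hilbert space $K$ with no sequence of points which is almost fixed uniformly on compact sets. The same is then true of each $S_B$, as one sees by averaging over coset representatives. By Lemma \ref{L:fixed}, $b$ has positive distance in $L^1(B;K)$ from the space of functions $s\mapsto y-\rho(s)x$. So for each $B$, the Hahn--Banach theorem provides a bounded measurable $h:B\to K$ such that
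\begin{equation}\label{E:h}
\int h(s)\,ds=0,\quad\int\rho(s)^{-1}h(s)\,ds=0,\quad\beta:=\int\langle h(s),b(s)\rangle\,ds>0.
\end{equation}

Let $x_n$ $(n\ge1)$ be distinct isolated points of $M$. Let $X_n$ be independent isonormal processes on $K$, and let $z$ be independent of them and uniformly distributed in $U(1)$. Using the standard skew product associated with a cocycle, we let $G_1=C(M,S_1)$ act on the algebra they generate by
\[
g\cdot X_n(\xi)=X_n(\rho(g(x_n))\xi),\qquad g\cdot z=e^{ic(g)}z,
\]
\[
c(g)=\sum_nn^{-2/3}X_n\big(b(g(x_n))\big).
\]
The series converges in $L^2$ and depends continuously on $g$, and the cocycle identity for $b$ shows that this is a Boolean action.

We claim that every $G_1$-continuous function is orthogonal to $z$. The rotations of $z$ commute with the action, so the first Fourier component in $z$ of a $G_1$-continuous function is $G_1$-continuous. It thus suffices to show that $F=0$ whenever $F$ is a function of the $X_n$ such that $|F|\le1$ and $Fz$ is $G_1$-continuous. Given $\delta>0$, choose $B$ so that
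\begin{equation}\label{E:F}
\|e^{ic(g)}(g\cdot F)-F\|_\infty\le\delta\qquad(g\in C(M,B)),
\end{equation}
and let $h$ and $\beta$ be as in \eqref{E:h}. Choose a function $\phi$ of finitely many of the $X_n$ with $|\phi|\le1$ and $\|F-\phi\|_1\le\delta$. Let $I$ run through a sequence of finite intervals of integers such that $\min I\to\infty$ and $\beta\sum_{n\in I}1/n\to\pi$. For $s\in B^I$, let $g_s\in C(M,B)$ have value $s_n$ at $x_n$ for $n\in I$ and value $1$ elsewhere, and define
\[
w_s=\prod_{n\in I}\big(1+n^{-1/3}X_n(h(s_n))\big).
\]
Write $\Ebf$ for the expectation with respect to the $X_n$ followed by the average over $s\in B^I$. By \eqref{E:h}, both $w_s$ and $g_s^{-1}\cdot w_s$ have average $1$ over $s$, almost surely. Since $|1+u|\le1+u+2u^4$ for real $u$, we also have
\[
0\le\Ebf(|w_s|-w_s)\le\prod_{n\in I}(1+Cn^{-4/3})-1=o(1).
\]

For a bounded function $\psi$ of the $X_n$, put $\Theta(\psi)=\Ebf\big[w_se^{ic(g_s)}(g_s\cdot\psi)\bar\phi\big]$. By \eqref{E:F},
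\[
|\Theta(F)-\Ebb[F\bar\phi]|\le\delta\,\Ebf|w_s|=\delta+o(1).
\]
By invariance of the measure,
\[
|\Theta(F)-\Theta(\phi)|\le\Ebf\big[|g_s^{-1}\cdot w_s|\,|F-\phi|\big]\le\delta+2\Ebf(|w_s|-w_s)=\delta+o(1).
\]
Once $\min I$ is large, $\phi$ is fixed by $g_s$ and is independent of $(X_n)_{n\in I}$. A Gaussian integral then gives
\begin{align*}
\Theta(\phi)&=\|\phi\|_2^2\prod_{n\in I}\int\Big(1+\frac in\langle h(s),b(s)\rangle\Big)e^{-n^{-4/3}\|b(s)\|^2/2}\,ds\\
&=\|\phi\|_2^2\prod_{n\in I}\Big(1+\frac{i\beta}n+O(n^{-4/3})\Big)\longrightarrow-\|\phi\|_2^2.
\end{align*}
Therefore $\big|\Ebb[F\bar\phi]+\|\phi\|_2^2\big|\le2\delta$, which implies $2\|F\|_2^2\le5\delta$. As $\delta$ was arbitrary, the claim follows.

Finally, $G_1$ is open in $G$ and so has countable index. Co-induce the action above to a Boolean action of $G$ on the product of copies of the probability space indexed by $G/G_1$. The coordinate at the identity coset is a $G_1$-factor isomorphic to the original action, and conditional expectation onto it takes $G$-continuous functions to $G_1$-continuous ones. By the claim, the $G$-continuous functions are not dense, and by Theorem \ref{T:GTW} there is no spatial model.
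\end{proof}

Lemmas \ref{L:T} and \ref{L:notT} together prove Theorem \ref{T:cont}(2).

\section{Concluding remarks}

Let us explain how Theorem \ref{T:smooth} contains the earlier positive results. By the Gleason--Yamabe theorem \cite{MZ}, a locally compact Polish group $K$ has arbitrarily small compact subgroups $N$ which are normal, with Lie quotient, in some open subgroup. The spaces $K/N$ are manifolds, and the action on a countable disjoint union of them realizes $K$ as a closed subgroup of a diffeomorphism group. Taking further disjoint unions, the same holds for groups of the form $\prod_n(S_\infty\ltimes K_n^\Nbb)$ with each $K_n$ locally compact and Polish. By a theorem of Gao and Kechris \cite{GK}, the closed subgroups of these groups are exactly the isometry groups of locally compact separable metric spaces.

Two questions are left open. Our arguments use the invariance of $\mu$, and we do not know whether Theorem \ref{T:smooth} holds in full for actions which only preserve the measure class. We also do not know whether every Polish Lie group modeled on a nuclear Fr\'echet space has the Mackey property. The proof of Lemma \ref{L:pack} needs Lemma \ref{L:comp}, according to which the high derivatives of a long product of small elements grow only linearly with its length. Nuclearity alone does not appear to supply such an estimate.

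\end{document}
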